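\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Ou}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\hG}{\hat{\mathbb{G}}_{\mathrm{a}}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
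\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dlog}{dlog}

\title{Differential characters and rational $p$-torsion of Jacobians of projective curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime, and let $A$ be the Jacobian of a smooth proper curve of genus $g$ over the Witt vectors of a perfect field of characteristic $p$. Suppose that the special fibre of the curve has an unramified map of degree $d$ to a projective space. We prove that the arithmetic Kodaira--Spencer map of $A$ has rank at least $g/9-pd$. Iterating the argument, we bound the rank of the group of rational $p$-torsion points of $A$ by $5g^{1-\epsilon}d^{\epsilon}$, where $\epsilon>0$ depends only on $p$. The same bound holds for the difference between $2g$ and the rank of the isocrystal of Borger and Saha. No genericity or ordinarity is assumed. The bound is $o(g)$ for complete intersections and along the universal \'etale tower of any curve, and it saves a power of $g$ for plane curves. Fermat curves show that $\epsilon$ is optimal up to an absolute constant factor.
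\end{abstract}

\maketitle

\section{Introduction}

For an abelian variety over a function field of characteristic zero, the orders of the Manin characters measure how far the variety is from being constant. There are $g$ independent characters of order one exactly when the Kodaira--Spencer map vanishes. Jacobians are special in this respect. By a theorem of Xiao \cite{Xiao}, the constant part of the Jacobian of a non-isotrivial curve of genus $g$ has dimension at most $(5g+1)/6$.

Buium's arithmetic jet spaces \cite{Bui95} carry this picture over to an abelian scheme $A$ over a $p$-adic ring $R$ with fraction field $K$. The Manin characters of order $n$ become the homomorphisms $J^nA\to\hG$, which form an $R$-module $\bX_n(A)$. The constant abelian varieties become the canonical lifts. Borger and Saha \cite{BS} showed that all characters are generated over $K$ by $g$ characters of order at most $g+1$, and they built from them a filtered isocrystal $\bH(A)_K$ of rank between $g$ and $2g$. Pandit \cite{Pan} has since identified $\bH(A)_K$ with the smallest sub-isocrystal of crystalline cohomology containing the Hodge filtration; see also \cite{GPS,MS}.

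These results leave open how large the isocrystal is for a given $A$. Buium \cite{Bui95} treats ordinary abelian schemes with sufficiently general Serre--Tate parameters, a hypothesis which is hard to read off from equations. For Jacobians, the closest results are those of Dwork and Ogus \cite{DO} and of Oort and Sekiguchi \cite{OS}. They show that the canonical lift of a Jacobian need not be a Jacobian, and that it is not one for the generic curve of genus at least $4$ in odd characteristic. The aim of this paper is to prove quantitative statements which hold for \emph{every} lift of \emph{every} curve whose degree is small compared with its genus.

\vspace{3mm}

Let $p$ be odd, let $k$ be an algebraically closed field of characteristic $p$, and put $R=W(k)$. Let $X$ be a smooth proper curve over $R$ of genus $g\geq2$, with Jacobian $A$ and special fibre $X_0$. Let $d$ be the degree of any unramified morphism from $X_0$ to a projective space, for instance of any embedding. The obstruction to lifting the Frobenius of $X_0$ modulo $p^2$ gives a $p$-linear map
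$$
\kappa:H^0(X_0,\Omega)\to H^1(X_0,\Ou),
$$
the arithmetic Kodaira--Spencer map. Our first result is an inequality in the spirit of Xiao's.

\begin{theorem}\label{xiao-intro}
We have $\rk\kappa\geq g/9-pd$ and $\rk\bX_1(A)\leq 8g/9+pd$.
\end{theorem}

Over a function field the constant part can have dimension about $g/2$, as one sees from double covers of a fixed curve. In the arithmetic setting the proof of theorem \ref{xiao-intro} can be repeated, and it gains a factor $8/9$ each time. Put
$$
\epsilon=\frac{\log(9/8)}{\log(9p/8)}.
$$
The main result is the following.

\begin{theorem}\label{main-intro}
We have
$$
\dim_{\Fp}A(K)[p]\leq 5g^{1-\epsilon}d^{\epsilon}
\qquad\text{and}\qquad
\rk\bH(A)_K\geq 2g-5g^{1-\epsilon}d^{\epsilon}.
$$
\end{theorem}

The first inequality should be compared with the bound $g$ given by reduction modulo $p$. It makes no reference to jet spaces, and by extension of scalars it holds over every absolutely unramified $p$-adic field. For example, consider a plane curve of degree $d$ over a number field $E$ whose equation has smooth reduction at an unramified prime above $p$. Its genus is about $d^2/2$, whereas its Jacobian satisfies
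$$
\dim_{\Fp}A(E)[p]\leq 5d^{\,2-\epsilon}.
$$
In section \ref{sec-applications} we deduce a bound $o(g)$ for all complete intersections, and for all sufficiently deep \'etale covers of an arbitrary curve. We also bound the $p$-rank of Jacobians with complex multiplication.

Some power of $g$ is unavoidable. Fermat curves show that theorem \ref{main-intro} becomes false if $\epsilon$ is replaced by $7\epsilon$, whatever the constant in front (proposition \ref{fermat}).

Let us describe the proof. We study the spaces $U_n$ of holomorphic forms on $X_0$ which stay holomorphic under $n$ applications of the divided Frobenius. Each $U_n$ comes from the sections of a vector bundle of rank about $p^n$. It is therefore nearly stable under multiplication by the coordinate functions of a plane model. We then show that the image $W$ of $U_1$ under the divided Frobenius is very far from stable: roughly, it cannot contain all the values of a differential operator of order at most $(p-3)/2$ on the plane. Counting such operators shows that $W$ meets a nearly stable space in at most about $8/9$ of its dimension.

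The rank two bundle used below goes back to Raynaud \cite{Ray} and Buium \cite{Bui96}. Its connection comes from the construction of Deligne and Illusie \cite{DI} and appears in Mochizuki's work \cite{Moc}. Linear lower bounds for the rank of the Cartier operator, which involve no lift, were proved by Re \cite{Re}. The new steps here are proposition \ref{nolift}, theorem \ref{contraction} and their iteration.

We do not obtain a result for all curves. The theorems are empty when every unramified map to a projective space has degree comparable to $g$, as happens for a general curve. It would be very interesting to know whether $\dim_{\Fp}A(K)[p]=o(g)$ holds with no condition on $d$.

\section{Notation}\label{sec-notation}

The following notation is in force throughout.
\begin{align*}
p&=\text{an odd prime}\\
k&=\text{an algebraically closed field of characteristic }p\\
R&=W(k),\text{ with Frobenius $\phi$ and fraction field $K$}\\
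X&=\text{a smooth proper curve over $R$ with connected fibres of genus }g\geq2\\
A&=\text{the Jacobian of }X\\
X_0&=\text{the special fibre of $X$, with structure sheaf $\Ou$ and canonical sheaf $\Omega$}\\
F&=\text{the absolute Frobenius of a $k$-scheme}\\
C&=\text{the Cartier operator }F_*\Omega\to\Omega\\
\iota&=\text{an unramified morphism }X_0\to\PP^2_k\\
d&=\deg\iota^*\Ou(1).
\end{align*}
Taking the target of $\iota$ to be the plane costs nothing. Given an unramified map to $\PP^N$ with $N>2$, the union of its tangent lines has dimension at most $2$. Projection from a linear space of codimension $3$ which misses this union gives an unramified map to $\PP^2$ of the same degree.

We fix a line $H\subset\PP^2$ not containing $\iota(X_0)$ and affine coordinates $x,y$ on its complement. We put $D=\iota^*H$, an effective divisor of degree $d$.

Since $k$ is perfect, kernels and images of semilinear maps are subspaces, and their dimensions behave as for linear maps. We use this without comment.

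\section{Lifts of Frobenius modulo $p^2$}\label{sec-lifts}

\subsection{The bundle $\cE$}
On every affine open subset of $X\otimes R/p^2$ there is a lift of Frobenius $\Phi$ lying over $\phi$. It defines an $\Ou$-linear map
$$
\zeta_\Phi=p^{-1}\Phi^*:F^*\Omega\to\Omega,
$$
and $C(\zeta_\Phi(F^*\eta))=\eta$ for every local section $\eta$ of $\Omega$. Two lifts differ by an $\Ou$-linear map $h_{\Phi\Phi'}:F^*\Omega\to\Ou$, in the sense that
$$
\Phi'^*(a)-\Phi^*(a)=p\,h_{\Phi\Phi'}(F^*\dd a).
$$
The maps $h_{\Phi\Phi'}$ satisfy the cocycle condition, and
\begin{equation}\label{zeta-h}
\zeta_{\Phi'}(F^*\eta)-\zeta_\Phi(F^*\eta)=\dd\big(h_{\Phi\Phi'}(F^*\eta)\big).
\end{equation}
See \cite{DI}, section 2.

Let $\cE$ be the bundle obtained by gluing copies of $F^*\Omega\oplus\Ou$ along this cocycle. A section is a pair $(\alpha,\psi)$, where $\alpha$ is a section of $F^*\Omega$ and $\psi$ assigns to each local lift $\Phi$ a function $\psi_\Phi$, subject to
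\begin{equation}\label{gluing}
\psi_{\Phi'}=\psi_\Phi+h_{\Phi\Phi'}(\alpha).
\end{equation}
These are the affine-linear functions on the special fibre of the jet space $J^1X$. There is an exact sequence
$$
0\to\Ou\to\cE\to F^*\Omega\to0,
$$
and $\kappa(\eta)$ is defined to be the image of $F^*\eta$ under its coboundary map.

Let $\nabla^{\mathrm{can}}$ be the connection on $F^*\Omega$ whose horizontal sections are the $F^*\eta$. By (\ref{zeta-h}), the formula
$$
\nabla(\alpha,\psi)=\big(\nabla^{\mathrm{can}}\alpha,\ \dd\psi_\Phi-\zeta_\Phi(\alpha)\big)
$$
is compatible with (\ref{gluing}), and so it defines a connection on $\cE$.

\begin{lemma}\label{stable}
If $\cL$ is a line bundle with a nonzero map to $\cE$, then $\deg\cL\leq(p+1)(g-1)$.
\end{lemma}

\begin{proof}
We may assume that $\cL$ is a subbundle different from $\Ou$. Then $\cL\to F^*\Omega$ is an isomorphism at the generic point.

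Suppose that $\nabla$ preserves $\cL$. Then this isomorphism is horizontal. So for a nonzero rational form $\eta$, the section $F^*\eta$ lifts to a horizontal rational section $(F^*\eta,\psi)$ of $\cE$. This means that $\dd\psi_\Phi=\zeta_\Phi(F^*\eta)$. Applying $C$ gives $\eta=0$, a contradiction.

Therefore $\nabla$ induces a nonzero linear map $\cL\to(\cE/\cL)\otimes\Omega$. As $\deg\cE=p(2g-2)$, we obtain $2\deg\cL\leq(p+1)(2g-2)$.
\end{proof}

\subsection{The bundle $\cV$}
Let $\cV\subset F_*\cE$ be the $\Ou$-submodule of sections of the form $(F^*\eta,\psi)$. It has two $\Ou$-linear maps
\begin{align*}
c&:\cV\to\Omega, & c(F^*\eta,\psi)&=\eta,\\
b&:\cV\to F_*\Omega, & b(F^*\eta,\psi)&=\zeta_\Phi(F^*\eta)-\dd\psi_\Phi,
\end{align*}
and $C\circ b=c$. For a local form $\omega$, the form $\zeta_\Phi(F^*C\omega)-\omega$ is killed by $C$, and so it is locally exact. Hence $b$ is surjective. Its kernel consists of the sections $(0,a^p)$. We thus have an exact sequence
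\begin{equation}\label{Vseq}
0\to\Ou\to\cV\stackrel{b}{\to}F_*\Omega\to0.
\end{equation}

\begin{lemma}\label{nosplit}
Let $s:\cL\to\Omega$ be a nonzero map of line bundles. If $F_*s:F_*\cL\to F_*\Omega$ lifts to an $\Ou$-linear map $F_*\cL\to\cV$, then $\deg\cL\leq-(p-3)(g-1)$.
\end{lemma}

\begin{proof}
The composition $F_*\cL\to\cV\subset F_*\cE$ is adjoint to a map $F^*F_*\cL\to\cE$. Write $F^*F_*\cL=\Ou\otimes_{\Ou^p}\cL$. Multiplying by the $(p-1)$-st power of the ideal of the diagonal gives a subsheaf isomorphic to $\Omega^{p-1}\otimes\cL$. This is the last step of the canonical filtration of \cite{JRXY}. If $z$ is a local coordinate and $\ell$ is a local generator of $\cL$, the subsheaf is generated by
$$
(z\otimes1-1\otimes z)^{p-1}(1\otimes\ell)=\sum_{i=0}^{p-1}z^{p-1-i}\otimes z^i\ell.
$$
Write $s(\ell)=u\,\dd z$ with $u=\sum_{j=0}^{p-1}u_j^pz^j$. Under $F^*F_*\cL\to\cE\to F^*\Omega$ the generator goes to
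$$
\sum_i z^{p-1-i}F^*C(z^iu\,\dd z)=\sum_i z^{p-1-i}u_{p-1-i}^p\,F^*\dd z=u\,F^*\dd z\neq0.
$$
So $\Omega^{p-1}\otimes\cL$ has a nonzero map to $\cE$. By lemma \ref{stable}, we have $\deg\cL+(p-1)(2g-2)\leq(p+1)(g-1)$.
\end{proof}

\subsection{A filtration on holomorphic forms}
Put
$$
W=b\big(H^0(X_0,\cV)\big)\subset H^0(X_0,\Omega).
$$
This is the kernel of the coboundary map of (\ref{Vseq}). Define
$$
U_0=H^0(X_0,\Omega),\qquad U_{n+1}=C(W\cap U_n),\qquad U_\infty=\bigcap_nU_n.
$$
By induction the $U_n$ decrease. Observe that $U_1=c(H^0(X_0,\cV))=\ker\kappa$.

\begin{lemma}\label{bundles}
For each $n\geq0$ there are a vector bundle $\cV_n$ of rank $1+p+\cdots+p^n$ and an $\Ou$-linear map $c_n:\cV_n\to\Omega$ such that $U_n=c_n(H^0(X_0,\cV_n))$.
\end{lemma}

\begin{proof}
Take $\cV_0=\Omega$ and $c_0=\mathrm{id}$. Given $\cV_n$, put
$$
\cV_{n+1}=\{(v,w)\in\cV\oplus F_*\cV_n\ :\ b(v)=c_n(w)\},\qquad c_{n+1}(v,w)=c(v).
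$$
By (\ref{Vseq}), this is an extension of $F_*\cV_n$ by $\Ou$, which gives the rank. As $(v,w)$ runs over its global sections, $b(v)$ runs over $W\cap U_n$. Since $c(v)=C(b(v))$, the image of $c_{n+1}$ on global sections is $U_{n+1}$.
\end{proof}

\section{Differential operators along a plane model}\label{sec-operators}

\subsection{The Frobenius neighbourhood}
Since $\iota$ is unramified, the conormal sheaf
$$
\cC=\ker(\iota^*\Omega_{\PP^2}\to\Omega)\simeq\Omega^{-1}(-3D)
$$
is a line subbundle of $\iota^*\Omega_{\PP^2}$. Consider the $\Ou$-algebra $\cB=\iota^*F_*\Ou_{\PP^2}$. It is generated by symbols $a\otimes u$, where $a$ is a function on $X_0$ and $u$ is a function on $\PP^2$, with the relation $a\,\iota^*(v)\otimes u=a\otimes v^pu$. Let $\cI$ be the kernel of the algebra map
$$
\pi:\cB\to F_*\Ou,\qquad a\otimes u\mapsto a^p\iota^*u.
$$
Vector fields on $\PP^2$ kill $p$-th powers, and so they act on $\cB$ as $\Ou$-linear derivations through the second factor.

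\begin{lemma}\label{neighbourhood}
We have $\cI^p=0$, and $\cI^j/\cI^{j+1}\simeq F_*(\cC^j)$ for $0\leq j<p$.
\end{lemma}

\begin{proof}
Near a given point of $X_0$, choose affine coordinates $z,t$ on $\PP^2$ such that $\iota^*z$ is an \'etale coordinate. With $Z=1\otimes z$ and $T=1\otimes t$, we have
$$
\cB=\Ou[Z,T]/(Z^p-\iota^*z,\ T^p-\iota^*t).
$$
The map $\pi$ identifies the subalgebra $\Ou[Z]$ with $F_*\Ou$. Let $\tau\in\Ou[Z]$ correspond to $\iota^*t$, and put $\xi=T-\tau$. Then $\tau^p=\iota^*t\otimes1$, and so $\cB=\Ou[Z][\xi]/(\xi^p)$ and $\cI=(\xi)$.

It remains to identify $\cI/\cI^2$ as a module over $\cB/\cI$. The derivation $a\otimes u\mapsto a^p\,\dd u$ induces a linear map $\cI/\cI^2\to F_*\iota^*\Omega_{\PP^2}$ which does not depend on the coordinates. It sends $\xi$ to $\dd t-(\dd\iota^*t/\dd\iota^*z)\,\dd z$, which generates $\cC$.
\end{proof}

Now put
$$
m=3p-2,\qquad\cP=\iota^*F_*\Ou_{\PP^2}(mH).
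$$
We will use two descriptions of $\cP$. First, it is an invertible $\cB$-module. So by lemma \ref{neighbourhood}, for $0\leq j<p$ we have
\begin{equation}\label{graded}
\cI^j\cP/\cI^{j+1}\cP\simeq F_*\cL_j,\qquad \cL_j=\cC^j(mD),
\end{equation}
and
\begin{equation}\label{degree}
\deg\cL_j=-j(2g-2)+(m-3j)d>-j(2g-2).
\end{equation}
Second, sorting monomials by their exponents modulo $p$ splits $F_*\Ou_{\PP^2}(mH)$ into $p^2$ line bundles. Hence
\begin{equation}\label{split}
\cP=\bigoplus_{0\leq\alpha,\beta<p}\Ou(e_{\alpha\beta}D)\otimes x^\alpha y^\beta,
\qquad e_{\alpha\beta}=\Big\lfloor\frac{m-\alpha-\beta}{p}\Big\rfloor\in\{1,2\}.
\end{equation}

\subsection{Operators of small order do not lift}
The vector fields $\partial_x$ and $\partial_y$ are regular on $\PP^2$ and tangent to $H$, and so they preserve $\Ou_{\PP^2}(mH)$. Thus any family of forms
$$
\omega_{ij}\in H^0(X_0,\Omega(-mD)),\qquad i,j\geq0,\quad i+j\leq\frac{p-3}{2},
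$$
defines an $\Ou$-linear map
\begin{equation}\label{operator}
\cD:\cP\to F_*\Omega,\qquad
\cD(a\otimes u)=a^p\sum_{i,j}\iota^*(\partial_x^i\partial_y^ju)\,\omega_{ij}.
\end{equation}

\begin{proposition}\label{nolift}
If the $\omega_{ij}$ are not all zero, then $\cD$ does not lift to an $\Ou$-linear map $\cP\to\cV$.
\end{proposition}

\begin{proof}
Let $r$ be the largest value of $i+j$ with $\omega_{ij}\neq0$. We first compute $\cD$ on $\cI^r\cP$. As $F_*\Omega$ is torsion free, we may work at the generic point, where $\cP=\cB$. Let $\xi$ generate $\cI$ there, and put $\xi_x=\pi(\partial_x\xi)$ and $\xi_y=\pi(\partial_y\xi)$. For $f\in\cB$, the Leibniz rule gives
$$
\cD(f\xi^r)=r!\,\pi(f)\sum_{i+j=r}\xi_x^i\xi_y^j\,\omega_{ij}.
$$
Hence $\cD$ kills $\cI^{r+1}\cP$, and the induced map on $\cI^r\cP/\cI^{r+1}\cP$ is $F_*s$ for an $\Ou$-linear map $s:\cL_r\to\Omega$.

We claim that $s\neq0$. This is clear if $r=0$, so let $r\geq1$. The symbol
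$$
\sigma=\sum_{i+j=r}\omega_{ij}\,\partial_x^i\partial_y^j
$$
is a nonzero global section of $\Omega(-mD)\otimes\Sym^r\iota^*T_{\PP^2}$. There is an exact sequence
$$
0\to\Omega^{-1}\otimes\Sym^{r-1}\iota^*T_{\PP^2}\to\Sym^r\iota^*T_{\PP^2}\to\cC^{-r}\to0.
$$
Since $\xi_x\,\dd x+\xi_y\,\dd y$ spans $\cC$ at the generic point, $s$ is the image of $r!\,\sigma$ in $\Omega(-mD)\otimes\cC^{-r}$. If $s$ were zero, then $\sigma$ would be a nonzero section of $(\Sym^{r-1}\iota^*T_{\PP^2})(-mD)$. But $T_{\PP^2}\simeq\Omega_{\PP^2}(3)$ is a subbundle of $\Ou_{\PP^2}(2)^3$. So this sheaf embeds in a sum of copies of $\Ou((2r-2-m)D)$, which has negative degree. This proves the claim.

Now suppose that $\tilde\cD:\cP\to\cV$ is a lift. By (\ref{Vseq}), it maps $\cI^{r+1}\cP$ into $\Ou$. For $j\leq p-1$, Serre duality and the projection formula give
$$
\Hom(F_*\cL_j,\Ou)^\vee=H^1(X_0,F_*\cL_j\otimes\Omega)=H^1(X_0,\cL_j\otimes\Omega^p).
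$$
This group vanishes, because $\deg(\cL_j\otimes\Omega^p)>2g-2$ by (\ref{degree}). It follows from (\ref{graded}) that $\tilde\cD$ kills $\cI^{r+1}\cP$. It therefore induces a lift $F_*\cL_r\to\cV$ of $F_*s$. Lemma \ref{nosplit} and (\ref{degree}) now give
$$
-r(2g-2)<\deg\cL_r\leq-(p-3)(g-1),
$$
which contradicts $r\leq(p-3)/2$.
\end{proof}

\section{Decay of the filtration}\label{sec-decay}

\begin{theorem}\label{contraction}
Let $\cN$ be a vector bundle on $X_0$ with an $\Ou$-linear map to $\Omega$, and let $U\subset H^0(X_0,\Omega)$ be the image of $H^0(X_0,\cN)$. Then
$$
\dim(U\cap W)\leq\frac89\dim U+pd\rk\cN.
$$
\end{theorem}

\begin{proof}
We may assume that $\cN\neq0$. Put $\rho=\dim U-\dim(U\cap W)$. Let $U'$ be the image of $H^0(X_0,\cN(-mD))$. It lies in $H^0(X_0,\Omega(-mD))$, and
$$
\dim U'\geq\dim U-md\rk\cN.
$$
There are $(p^2-1)/8$ pairs $(i,j)$ with $i+j\leq(p-3)/2$. So the families $(\omega_{ij})$ with all $\omega_{ij}\in U'$ form a vector space of dimension $\frac{p^2-1}{8}\dim U'$. We count the conditions for the operator (\ref{operator}) of such a family to lift to $\cV$.

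By (\ref{split}), the operator lifts if and only if each of the $p^2$ sections
$$
\theta_{\alpha\beta}=\cD(1\otimes x^\alpha y^\beta)\in H^0\big(X_0,(F_*\Omega)(-e_{\alpha\beta}D)\big)
$$
lifts to $\cV(-e_{\alpha\beta}D)$. The form $\theta_{\alpha\beta}$ is a combination of the $\omega_{ij}$ whose coefficients are polynomials in $x,y$ of degree at most $2p-2\leq m$. Such polynomials multiply $H^0(X_0,\cN(-mD))$ into $H^0(X_0,\cN)$, and so $\theta_{\alpha\beta}\in U$. Hence requiring $\theta_{\alpha\beta}\in W$ imposes at most $\rho$ linear conditions. Once these hold, the obstruction to lifting $\theta_{\alpha\beta}$ lies in
$$
\ker\big(H^1(X_0,\Ou(-e_{\alpha\beta}D))\to H^1(X_0,\Ou)\big),
$$
which has dimension at most $2d$.

Thus the families whose operator lifts form a subspace of codimension at most $p^2(\rho+2d)$. By proposition \ref{nolift}, this subspace is zero. Therefore
$$
\rho\geq\frac{p^2-1}{8p^2}\big(\dim U-(3p-2)d\rk\cN\big)-2d.
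$$
For $p\geq3$ we have $\frac19\leq\frac{p^2-1}{8p^2}<\frac18$ and $\frac{3p-2}{8}+2\leq p$. Hence $\rho\geq\frac19\dim U-pd\rk\cN$.
\end{proof}

\begin{corollary}\label{decay}
We have
\begin{enumerate}
\item $\dim U_1\leq 8g/9+pd$;
\item $\dim U_n\leq(8/9)^ng+3p^nd$ for all $n\geq0$;
\item $\dim U_\infty\leq5g^{1-\epsilon}d^\epsilon$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1): Apply theorem \ref{contraction} with $\cN=\Omega$.

(2): The bundle $\cV_n$ of lemma \ref{bundles} has rank less than $\frac32p^n$. So theorem \ref{contraction} gives
$$
\dim U_{n+1}\leq\dim(U_n\cap W)\leq\tfrac89\dim U_n+\tfrac32p^{n+1}d.
$$
The claim follows by induction, since $\frac83p^n+\frac32p^{n+1}\leq3p^{n+1}$.

(3): There is nothing to prove if $d\geq g$. Otherwise let $n\geq0$ be the largest integer with $(9p/8)^n\leq g/d$. Then $p^nd\leq(8/9)^ng$. Also
$$
(8/9)^{n+1}=(9p/8)^{-\epsilon(n+1)}\leq(d/g)^\epsilon.
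$$
So (2) gives $\dim U_n\leq4(8/9)^ng\leq\frac92\,g\,(d/g)^\epsilon$.
\end{proof}

\section{Torsion points and differential characters}\label{sec-characters}

We now show that the filtration $U_n$ controls both the rational $p$-torsion and the characters of $A$.

\subsection{Torsion points}

\begin{proposition}\label{torsion}
We have $\dim_{\Fp}A(K)[p]\leq\dim U_\infty$.
\end{proposition}

\begin{proof}
A point of $A(K)[p]=A(R)[p]$ is a line bundle on $X$ whose $p$-th power is trivial. On a suitable affine cover, its transition functions $g_{ij}$ satisfy $g_{ij}^p=f_i/f_j$ for some units $f_i$. Modulo $p$, the forms $\dlog f_i$ glue to a form $\omega\in H^0(X_0,\Omega)$. This defines a homomorphism $A(K)[p]\to H^0(X_0,\Omega)$.

The homomorphism is injective. Indeed, if $\omega=0$, then the $f_i$ are $p$-th powers modulo $p$, and so the bundle is trivial on $X_0$. The kernel of $A(R)\to A(k)$ is torsion free, because $R$ is absolutely unramified and $p$ is odd.

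For a local lift of Frobenius $\Phi$, define a function $\psi_\Phi$ on $X_0$ by
\begin{equation}\label{psi}
\Phi^*(f_i)\equiv f_i^p(1+p\psi_\Phi)\bmod p^2.
\end{equation}
Since $\Phi^*(g_{ij}^p)\equiv g_{ij}^{p^2}\bmod p^2$, this does not depend on $i$. For a second lift $\Phi'$ we have
$$
\psi_{\Phi'}-\psi_\Phi=f_i^{-p}\,h_{\Phi\Phi'}(F^*\dd f_i)=h_{\Phi\Phi'}(F^*\omega).
$$
So $v=(F^*\omega,\psi)$ is a global section of $\cV$. Applying $p^{-1}\dlog$ to (\ref{psi}) gives $\zeta_\Phi(F^*\omega)=\omega+\dd\psi_\Phi$. Thus $b(v)=c(v)=\omega$. Hence $\omega\in W$ and $C\omega=\omega$, and by induction $\omega\in U_n$ for all $n$.

Finally, forms fixed by $C$ which are independent over $\Fp$ are independent over $k$, as one sees by applying $C$ to a shortest linear relation.
\end{proof}

\subsection{Characters}
We recall what we need from \cite{BS}, sections 5--8. The jet space $J^nA$ is the $p$-adic formal group scheme with $J^nA(B)=A(W_n(B))$, where $W_n$ denotes Witt vectors of length $n+1$. Let $N^n$ be the kernel of $J^nA\to A$. The module $\Hom(N^n,\hG)$ has rank $ng$, and pushing out the extension $J^nA$ gives an exact sequence
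\begin{equation}\label{BSseq}
0\to\bX_n(A)\to\Hom(N^n,\hG)\stackrel{\partial}{\to}H^1(A,\Ou_A).
\end{equation}
The images $\bI_n(A)$ of $\partial$ increase with $n$. If $\bI(A)$ is their union, then
\begin{equation}\label{BSrank}
\rk\bH(A)_K=g+\rk\bI(A).
\end{equation}

Let $M=H^1_{\mathrm{dR}}(A/R)=H^1_{\mathrm{dR}}(X/R)$, let $\Fil\subset M$ be the submodule of holomorphic forms, and let $\bF$ be the crystalline Frobenius. We use the standard \v{C}ech description of $\bF$, on either $X$ or $A$; see \cite{BO}, section 7. Choose lifts of Frobenius $\Phi_\alpha$ on an affine cover of the $p$-adic completion. For $\eta\in\Fil$, the class $\bF^i\eta$ is represented by the cocycle
\begin{equation}\label{cech}
\Big((\Phi_\alpha^i)^*\eta,\ \int_{\Phi_\alpha^i}^{\Phi_\beta^i}\eta\Big).
\end{equation}
The integral is between two maps which agree modulo $p$, and it is defined by Taylor's formula.

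The first half of the next proof is a weak form of Pandit's comparison theorem \cite{Pan}. We include it because it is short.

\begin{proposition}\label{characters}
For all $n\geq1$, we have $\rk\bI_n(A)\geq g-\dim U_n$.
\end{proposition}

\begin{proof}
For $1\leq i\leq n$, the $i$-th ghost component is a homomorphism $w_i:N^n\to A$ lying over $\phi^i$, and it is trivial modulo $p$. For $\eta\in\Fil$, let $\log_\eta$ be the formal logarithm of $A$ with differential $\eta$. It converges to an integral function on points that are trivial modulo $p$. So $\log_\eta\circ\,w_i$ is an element of $\Hom(N^n,\hG)$.

A local lift of Frobenius $\Phi_\alpha$ on $A$ defines a local section $s_\alpha$ of $J^nA\to A$ with ghost components $\Phi_\alpha^i$. Hence $\partial(\log_\eta\circ\,w_i)$ is represented, up to sign, by
$$
\log_\eta\big(w_i(s_\beta-s_\alpha)\big)=\log_\eta(\Phi_\beta^i-\Phi_\alpha^i)=\int_{\Phi_\alpha^i}^{\Phi_\beta^i}\eta.
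$$
By (\ref{cech}), this is the image of $\bF^i\eta$ in $H^1(A,\Ou_A)=M/\Fil$. Therefore
\begin{equation}\label{lower}
\rk\bI_n(A)\geq\dim\sum_{i=0}^n\bF^i\Fil_K-g=\dim\sum_{i=0}^n\bF^{-i}\Fil_K-g.
\end{equation}

The subspace $\Fil_K$ is Lagrangian for the cup product on $X$, and $\bF$ is a semilinear similitude. So each $\bF^{-i}\Fil_K$ is Lagrangian. Taking orthogonal complements, we find that the right side of (\ref{lower}) equals $g-\rk M_n$, where
$$
M_n=\{\eta\in\Fil\ :\ \bF^i\eta\in\Fil_K\text{ for }0\leq i\leq n\}.
$$
This submodule is saturated. It is therefore enough to show that its reduction modulo $p$ lies in $U_n$.

We use induction, the case $n=0$ being clear. Let $\eta\in M_{n+1}$, and apply (\ref{cech}) on $X$ with $i=1$. Since $p$ is odd, $p^j/j!$ is divisible by $p^2$ for $j\geq2$. So $\bF\eta$ lies in $pM$, and the reduction of $\omega=\bF\eta/p$ is represented by
$$
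\big(\zeta_{\Phi_\alpha}(F^*\bar\eta),\ h_{\Phi_\alpha\Phi_\beta}(F^*\bar\eta)\big).
$$
On the other hand, $\omega$ lies in $M\cap\Fil_K=\Fil$, and in fact in $M_n$. So this cocycle differs from $(\bar\omega,0)$ by a coboundary. That is, there are functions $\psi_\alpha$ with
$$
\zeta_{\Phi_\alpha}(F^*\bar\eta)-\dd\psi_\alpha=\bar\omega,\qquad
\psi_\beta-\psi_\alpha=h_{\Phi_\alpha\Phi_\beta}(F^*\bar\eta).
$$
They define a global section $v$ of $\cV$ with $b(v)=\bar\omega$ and $c(v)=\bar\eta$. By induction $\bar\omega\in W\cap U_n$, and hence $\bar\eta=C\bar\omega\in U_{n+1}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{xiao-intro}]
We have $\rk\kappa=g-\dim U_1$. By (\ref{BSseq}) and proposition \ref{characters}, we also have $\rk\bX_1(A)=g-\rk\bI_1(A)\leq\dim U_1$. Now apply corollary \ref{decay}(1).
\end{proof}

\begin{proof}[Proof of theorem \ref{main-intro}]
The $U_n$ are eventually equal to $U_\infty$. So (\ref{BSrank}) and proposition \ref{characters} give $\rk\bH(A)_K\geq2g-\dim U_\infty$. Both inequalities now follow from proposition \ref{torsion} and corollary \ref{decay}(3).
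\end{proof}

{\bf Remark.} Let $o_1,\dots,o_g$ be the orders of the $g$ primitive characters which generate all the others. By \cite{BS}, section 7, we have $\rk\bI_n(A)=\sum_j\min(o_j-1,n)$. Since $\rk\bI(A)\leq g$, corollary \ref{decay}(2) gives
$$
\sum_j\max(o_j-1-n,0)\leq(8/9)^ng+3p^nd.
$$
So primitive characters of large order are rare when $d/g$ is small.

\section{Applications and the Fermat curve case}\label{sec-applications}

We state the first two applications for torsion points. The same bounds hold for $2g-\rk\bH(A)_K$.

\begin{corollary}\label{ci}
Suppose that $X_0$ is a complete intersection in $\PP^N$ of multidegree $(d_1,\dots,d_{N-1})$, and put $t=\sum_i(d_i-1)-2$. Then
$$
\dim_{\Fp}A(K)[p]\leq5\,(2/t)^\epsilon g.
$$
For fixed $p$ this is $o(g)$ as $g\to\infty$, uniformly in $N$.
\end{corollary}

\begin{proof}
By adjunction $2g-2=td$, and so $d/g<2/t$. Since $d=\prod_i d_i\leq2^{t+2}$, the number $t$ tends to infinity with $g$.
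\end{proof}

The next corollary applies to every curve $X$. Embed $X$ in $A$ by means of an $R$-point. For $n$ prime to $p$, let $X[n]\subset A$ be the preimage of $X$ under multiplication by $n$. It is a connected \'etale cover of $X$ of degree $n^{2g}$.

\begin{corollary}\label{covers}
Let $Y\to X$ be a connected finite \'etale cover which factors through $X[n]$. Then
$$
\dim_{\Fp}\mathrm{Jac}(Y)(K)[p]\leq5\,(6/n^2)^\epsilon g(Y).
$$
In particular, the ratio of this dimension to $g(Y)$ tends to zero along the directed system of all connected finite \'etale covers of $X$.
\end{corollary}

\begin{proof}
Let $\Theta$ be a theta divisor on the special fibre of $A$. Then $3\Theta$ is very ample, $\Theta\cdot X_0=g$, and $[n]^*\Theta$ is numerically equivalent to $n^2\Theta$. So $3\Theta$ embeds $X[n]_0$ with degree $3gn^{2g-2}$. The composite map from $Y_0$ to projective space is unramified, and its degree is
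$$
\frac{3g}{(g-1)n^2}\,\big(g(Y)-1\big)\leq\frac{6}{n^2}\,g(Y).
$$
Now apply theorem \ref{main-intro} to $Y$.
\end{proof}

We say that $A$ has complex multiplication if $\mathrm{End}(A_K)\otimes\mathbb{Q}$ contains a commutative semisimple algebra $E$ of dimension $2g$.

\begin{corollary}\label{cm}
If $A$ has complex multiplication, then the $p$-rank of $X_0$ equals $\dim_{\Fp}A(K)[p]$. In particular, it is at most $5g^{1-\epsilon}d^\epsilon$.
\end{corollary}

\begin{proof}
Let $f$ be the $p$-rank. The rational Tate module $V_pA$ is free of rank one over $E\otimes\mathbb{Q}_p$. So the Galois group of $K$ acts through $(E\otimes\mathbb{Q}_p)^\times$, and the action is semisimple. The \'etale quotient of $V_pA$ is a trivial representation of dimension $f$, and hence it is also a subrepresentation. Intersecting it with $T_pA$ and reducing modulo $p$ gives $\dim_{\Fp}A(K)[p]\geq f$. The reverse inequality holds because $A(K)[p]$ injects into $A(k)[p]$.
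\end{proof}

Finally, we show that the exponent $\epsilon$ has the right order of magnitude.

\begin{proposition}\label{fermat}
Let $X$ be the Fermat curve of degree $d=p^n-1\geq4$. Then
$$
\dim_{\Fp}A(K)[p]\geq\Big(\frac{p(p+1)}{2}\Big)^n-3p^n+3.
$$
Consequently, a bound $\dim_{\Fp}A(K)[p]=O(g^{1-\epsilon'}d^{\epsilon'})$ can hold for all plane curves only if
$$
\epsilon'\leq\frac{\log(2p/(p+1))}{\log p}<7\epsilon.
$$
\end{proposition}

\begin{proof}
We use the classical decomposition of $M_K$ under the group $\mu_d^3/\mu_d$; see for example \cite{Katz}. It is a sum of distinct one-dimensional eigenspaces, indexed by the triples $(a_1,a_2,a_3)$ with $0<a_i<d$ and $d\mid a_1+a_2+a_3$. The holomorphic ones are those with $a_1+a_2+a_3=d$. In particular, $A$ has complex multiplication. Since $\bF$ is $\phi$-linear and commutes with the group, it multiplies the index by $p$ modulo $d$. This rotates the $n$ base-$p$ digits of each $a_i$.

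Consider the triples whose three digits add up to $p-1$ in every position. They satisfy $a_1+a_2+a_3=d$, and the condition is preserved by rotation. There are $(p(p+1)/2)^n$ such triples of non-negative integers, of which $3p^n-3$ have a zero entry. The remaining ones index a sub-isocrystal contained in $\Fil_K$. It has slope one, because $\bF(\Fil)\subset pM$. The multiplicity of the slope one is the $p$-rank, and so corollary \ref{cm} gives the first claim.

As $n\to\infty$, we have $d/g\sim2p^{-n}$, while the lower bound divided by $g$ is asymptotic to $2((p+1)/2p)^n$. This gives the bound on $\epsilon'$. Its ratio to $\epsilon$ is at most
$$
\frac{\log2}{\log(9/8)}\cdot\frac{\log(9p/8)}{\log p}<7.\qedhere
$$
\end{proof}

\end{document}
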